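\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\begin{document}
\baselineskip=16pt

\begin{center}
{\large\bf Spin-0 Particles and Antiparticles in Bonnor-Melvin Cosmological Space-Time with Any Number of Cosmic Strings: Exact Levels and State Counting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Bonnor-Melvin universe with cosmological constant $\Lambda$ contains two antipodal conical defects, and its known spin-0 spectra are obtained by separating variables. We treat a particle of arbitrary charge $q$ in the same universe with any number $N\ge2$ of parallel cosmic strings, each with its own angle and Aharonov-Bohm flux. No axial symmetry is assumed. Using the Generalized Feshbach-Villars transformation, we determine for every $n$ the exact degeneracy of the level $E_n^2=M^2+k_z^2+4\xi\Lambda+(2n+1)|q|\sqrt\Lambda+2\Lambda n(n+1)$ and the exact number of states between consecutive levels. If $n(N-2)\le Q+1$, where $Q$ is the total flux number, both are elementary integers independent of the positions of the strings, and the wave functions of the level obey a Rodrigues formula. For larger $n$ the only correction is the inertia of an explicit finite Hermitian matrix. In a strong field we locate all the intermediate states with exponential accuracy. For two antipodal strings the whole charged spectrum follows in closed form.
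\end{abstract}

{\bf Keywords}: Spin-0 particles; Feshbach-Villars transformation; Cosmic strings; Landau levels; Conical singularities

{\bf PACS Number(s):} 03.65.Pm, 03.65.Ge, 04.62.+v, 11.27.+d

\section{Introduction}

Solvable wave equations are one of the few ways to see precisely how gravitation and topology act on a quantum particle. Most examples rest on a continuous symmetry that reduces the problem to a radial equation. This paper concerns magnetic universes whose transverse geometry has in general no symmetry, but in which the states of a spin-0 particle can still be counted exactly.

The Feshbach-Villars representation \cite{FV} writes the Klein-Gordon equation as a two-component Schr\"odinger equation, in which the sign of the norm distinguishes particles from antiparticles. Its generalized form (GFVT) \cite{Sil} also covers massless fields. We apply it to
\begin{equation}
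\left[(\nabla_\mu-iqA_\mu)(\nabla^\mu-iqA^\mu)-M^2-\xi R\right]\Phi=0, \label{KG}
\end{equation}
where $\xi$ is the coupling to the Ricci scalar $R$. Complex conjugation reverses the charge, so we take $q\ge0$.

The Bonnor-Melvin-$\Lambda$ solution \cite{Zofka} is
\begin{equation}
ds^2=-dt^2+d\rho^2+\sigma^2\sin^2(\sqrt{2\Lambda}\,\rho)\,d\varphi^2+dz^2,\qquad \Lambda>0. \label{BM}
\end{equation}
It has $R=4\Lambda$ and a magnetic field of constant strength $\sqrt\Lambda$ along $z$. We study the larger family
\begin{equation}
ds^2=-dt^2+dz^2+\frac{d\Sigma^2}{2\Lambda}, \label{multi}
\end{equation}
with the same field strength. Here $d\Sigma^2$ is any metric of curvature $1$ on the sphere with conical points, or tips, $p_1,\dots,p_N$, $N\ge2$. Near $p_i$,
\begin{equation}
d\Sigma^2=d\theta^2+\alpha_i^2\sin^2\theta\,d\varphi^2,\qquad\alpha_i>0. \label{local}
\end{equation}
Away from the tips (\ref{multi}) is locally isometric to (\ref{BM}), so it solves the same field equations. Each tip is a straight cosmic string. The metric (\ref{BM}) is the case $N=2$, $\alpha_1=\alpha_2=\sigma\sqrt{2\Lambda}$. We write $\Sigma$ for the sphere without the tips. Its area is $2\pi\chi$, where $\chi=2-\sum_i(1-\alpha_i)$.

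Gluing two copies of a spherical polygon gives examples for every $N$. For $N\ge3$ and all $\alpha_i<1$, the metric exists with arbitrarily prescribed positions on the Riemann sphere if and only if $0<\chi<2\min_i\alpha_i$ \cite{Troyanov,LuoTian}. Six-dimensional analogues of (\ref{multi}) appear in \cite{Redi}.

Bouzenada, Boumali and Ahmed \cite{BBA} applied the GFVT to a neutral particle in (\ref{BM}) and obtained the transverse levels $2\Lambda n(n+1)$. Scalar bosons with external potentials were studied in \cite{BB,Castro}, in the latter for charged particles in the conical approximation $\sqrt{2\Lambda}\,\rho\ll1$. Cruz Neto and Castro \cite{CNC} gave the complete neutral spectrum of (\ref{BM}), including its dependence on angular momentum. All of these works use axial symmetry.

Related problems have been studied outside cosmology. Landau levels on smooth surfaces of constant curvature are known \cite{WuYang,IengoLi,FerVes}, and a single cone binds states between the levels \cite{Furtado,BiswasSon}. For several solenoids in the plane, Mine \cite{Mine} bounded the number of such states from above. Lin, Wang and Xu \cite{LWX} used ladder operators to prove that an Alexandrov sphere of curvature at least $1$ has at most $(n+1)^2$ Laplace eigenvalues in $[0,n(n+1)]$. Montiel and Ros \cite{MR} studied the eigenvalue $2$ on branched covers of the sphere by means of quadratic differentials.

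Our aim is to obtain exact counts at every level, for all the space-times (\ref{multi}) and all charges and fluxes. The result is Eq.~(\ref{main}). The ladder operators are those of \cite{IengoLi,FerVes,LWX}. They make wave functions singular at the tips, and we keep the singular functions by using a regularized, indefinite scalar product. Such products are familiar from point interactions \cite{Shondin} and harmonic Maass forms \cite{BF}. The new step is to compute the negative index of this product in two ways, which yields the number of states in each gap.

\section{Quantum dynamics of spin-0 particles in the multi-string Bonnor-Melvin space-time}

\paragraph{Feshbach-Villars reduction.}
Put $\Phi=\phi_1+\phi_2$ and $i\partial_t\Phi=\mathcal P(\phi_1-\phi_2)$, with any constant $\mathcal P>0$. Equation (\ref{KG}) becomes $i\partial_t\Psi=\mathcal H\Psi$ for $\Psi=(\phi_1,\phi_2)^T$, where
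\begin{equation}
\mathcal H=\tau_z\frac{\mathcal T+\mathcal P^2}{2\mathcal P}+i\tau_y\frac{\mathcal T-\mathcal P^2}{2\mathcal P},\qquad
\mathcal T=2\Lambda T_0-\partial_z^2+M^2+4\xi\Lambda .
\end{equation}
The operator $T_0=(-i\nabla-qA)^2$ acts on $\Sigma$ and has the constant magnetic field
\begin{equation}
s=\frac{q}{2\sqrt\Lambda}.
\end{equation}

As in \cite{CNC}, we take the Friedrichs extension, which requires finite energy at the strings. Its spectrum is discrete. Indeed, the diamagnetic and Sobolev inequalities bound the $L^4$ norm by the form norm, so no probability concentrates at the tips, and Rellich's theorem applies elsewhere.

We shall see that $T_0\ge s$. We assume $M^2+4\xi\Lambda+q\sqrt\Lambda>0$, so that $\mathcal T>0$. Substitution shows that each normalized solution of $T_0\psi=\lambda\psi$ gives two states,
\begin{equation}
\Psi=\frac{e^{-iEt+ik_zz}}{2\sqrt{\mathcal P|E|}}\begin{pmatrix}\mathcal P+E\\ \mathcal P-E\end{pmatrix}\psi,\qquad
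E=\pm\sqrt{M^2+k_z^2+4\xi\Lambda+2\Lambda\lambda}. \label{spinor}
\end{equation}
They satisfy $\int_\Sigma\Psi^\dagger\tau_z\Psi\,dS=\pm1$. The two spinors are linearly independent, so an eigenbasis of $T_0$ gives all the stationary states. Counts below refer to fixed $k_z$ and a fixed sign of $E$.

We allow the $i$th string to carry a flux, with $q\oint A\to-2\pi\gamma_i$ modulo $2\pi$ on small circles and $0\le\gamma_i<1$. Stokes' theorem requires
\begin{equation}
Q=s\chi-\sum_i\gamma_i\in\mathbb Z .
\end{equation}
Three quantities will recur:
\begin{equation}
\lambda_n=(2n+1)s+n(n+1),\qquad d_n=Q+1-n(N-2),\qquad \nu_{i\ell}=\frac{\ell+\gamma_i}{\alpha_i}\quad(\ell\in\mathbb Z). \label{defs}
\end{equation}
Among the pairs $(i,\ell)$ with $-n\le\nu_{i\ell}<0$, let $e_n$ count those for which $\nu_{i\ell}$ is an integer, and let $r_n$ count the others. Thus
\begin{equation}
e_n+r_n=\sum_{i=1}^N\lfloor n\alpha_i+\gamma_i\rfloor. \label{er}
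\end{equation}

\paragraph{Ladder operators.}
Choose a complex coordinate $\zeta$ with $p_N=\infty$ and $p_i=\zeta_i$ for $i<N$. Then $d\Sigma^2=e^{2u}|d\zeta|^2$ with $\Delta u=-e^{2u}$. Moreover $e^u\asymp|\zeta-\zeta_i|^{\alpha_i-1}$ near $\zeta_i$ and $e^u\asymp|\zeta|^{-1-\alpha_N}$ at infinity. The potential $qA=*d\Omega$, where
\begin{equation}
\Omega=-su-\sum_{i<N}\left[\gamma_i+s(1-\alpha_i)\right]\ln|\zeta-\zeta_i|,
\end{equation}
has the required field and fluxes, because $e^\Omega\asymp|\zeta-\zeta_i|^{-\gamma_i}$ near $\zeta_i$ and $e^\Omega\asymp|\zeta|^{Q+\gamma_N}$ at infinity. For $k\ge0$ set $\Omega_k=\Omega-ku$, and define a pair of formally adjoint operators by
\begin{equation}
D_k=2e^{-u-\Omega_k}\,\partial_{\bar\zeta}\,e^{\Omega_k},\qquad
D_k^\dagger=-2e^{\Omega_k-2u}\,\partial_\zeta\,e^{-\Omega_{k+1}}. \label{D}
\end{equation}

Near $p_i$ we pass to the polar frame and the axially symmetric gauge. This multiplies the functions at each step $k$ by a phase, and all local expansions below refer to this gauge. On a mode $e^{i\ell\varphi}v(\theta)$, with $\nu=\nu_{i\ell}$ and $x=\tan(\theta/2)$,
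\begin{equation}
D_k=\partial_\theta-W_k,\qquad D_k^\dagger=-\partial_\theta-W_{k+1},\qquad W_k=\frac{\nu+k}{\sin\theta}-(s+k)x. \label{polar}
\end{equation}
The same formulas hold near a regular point, with $\alpha=1$ and $\gamma=0$.

Let $L_k=-\partial_\theta^2-\cot\theta\,\partial_\theta+W_k^2$. Since $W_{k+1}=W_k+\cot\theta$ and $(\sin\theta\,W_k)'=-(s+k)\sin\theta$, we have
\[
D_k^\dagger D_k=L_k-(s+k),\qquad D_kD_k^\dagger=L_{k+1}+(s+k+1).
\]
In particular $T_0=D_0^\dagger D_0+\lambda_0\ge\lambda_0$. Defining $T_k$ in the same way and using $\lambda_{k+1}-\lambda_k=2(s+k+1)$, we obtain
\begin{equation}
T_k=D_k^\dagger D_k+\lambda_k,\qquad T_{k+1}=D_kD_k^\dagger+\lambda_k. \label{ladder}
\end{equation}
Hence $D_kT_k=T_{k+1}D_k$ and $T_kD_k^\dagger=D_k^\dagger T_{k+1}$ as differential operators on $\Sigma$.

\paragraph{Admissible functions.}
At step $k$, we call a mode of \emph{type} $+$ if $\nu\ge0$ or $\nu\in\{-1,\dots,-k\}$, and of \emph{type} $-$ otherwise. Put $\epsilon_k=\pm(\nu+k)$ according to the type. By definition,
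\begin{equation}
\nu+k\ge0\ \ \text{for type }+,\qquad \nu+k\notin\{0,1,2,\dots\}\ \ \text{for type }-. \label{types}
\end{equation}
A negative $\epsilon_k$ is never an integer. Also $\epsilon_{k+1}=\epsilon_k\pm1$, with the sign given by the type at step $k$.

Let $\mathcal F_k$ be the space of smooth functions on $\Sigma$ that have at each tip an asymptotic expansion
\begin{equation}
v\sim\sum_{\ell\in\mathbb Z}\sum_{j\ge0}c_{\ell j}\,x^{\epsilon_k+2j}e^{i\ell\varphi} \label{exp}
\end{equation}
that can be differentiated termwise any number of times. Only finitely many terms lie below any given order. From (\ref{polar}),
\begin{equation}
D_kx^p=\tfrac12(p-\nu-k)x^{p-1}+c\,x^{p+1},\qquad
D_k^\dagger x^p=-\tfrac12(p+\nu+k+1)x^{p-1}+c'x^{p+1}, \label{mono}
\end{equation}
with constants $c,c'$. Therefore $D_k\mathcal F_k\subset\mathcal F_{k+1}$ and $D_k^\dagger\mathcal F_{k+1}\subset\mathcal F_k$. For $p=\epsilon_k+2j$, the first coefficient in $D_kx^p$ is $j$ for type $+$ and $j-\nu-k\ne0$ for type $-$. Solving order by order, we see that $D_k$ maps the formal series (\ref{exp}) \emph{onto} those of step $k+1$.

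Functions in $\mathcal F_0$ are bounded and have finite energy, so logarithmic cutoffs at the tips place them in the Friedrichs form domain. Since $T_0\mathcal F_0\subset\mathcal F_0$, they lie in the domain of every power of $T_0$.

Conversely, every eigenfunction lies in $\mathcal F_0$. Its Fourier modes obey
\[
(x\partial_x)^2v_\ell=\sin^2\theta\,(W_0^2-\lambda)\,v_\ell,
\]
and finite energy selects the solution $x^{|\nu|}$ times a power series in $x^2$. For large $|\ell|$ the coefficient on the right exceeds $\nu^2/4$. The maximum principle then gives $|v_\ell(x)|\le|v_\ell(x_0)|(x/x_0)^{|\nu|/2}$ for $x\le x_0$. The equation gives the same bound, up to powers of $\nu$, for all derivatives $(x\partial_x)^jv_\ell$. As $v_\ell(x_0)$ decreases faster than any power of $\ell$, the expansion (\ref{exp}) follows.

\paragraph{An indefinite scalar product.}
For $v,v'\in\mathcal F_k$, integrate $\bar vv'$ over $\Sigma$ with the discs $x<\varepsilon$ removed. The divergent terms are powers $\varepsilon^{2\epsilon_k+2+2j}$. No logarithm occurs, because negative $\epsilon_k$ are not integers. Dropping these terms and letting $\varepsilon\to0$ defines the finite part
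\begin{equation}
[v,v']=\mathrm{f.p.}\int_\Sigma\bar v\,v'\,dS .
\end{equation}
This Hermitian form is the usual product on square-integrable functions. It is nondegenerate, as one sees by taking $v'$ of compact support. It also satisfies
\begin{equation}
[D_kv,f]=[v,D_k^\dagger f],\qquad v\in\mathcal F_k,\quad f\in\mathcal F_{k+1}. \label{adj}
\end{equation}
Indeed, the boundary term contains only the powers $\varepsilon^{2(\nu+k+1+j)}$ for type $+$ and $\varepsilon^{2(j-\nu-k)}$ for type $-$. By (\ref{types}), none of them is constant.

The \emph{negative index} of a form is the largest dimension of a subspace on which it is negative definite. On $\mathcal F_{n+1}$ it equals
\begin{equation}
\kappa_{n+1}=r_n+r_{n-2}+r_{n-4}+\cdots. \label{kappa}
\end{equation}
Here and below, terms with a negative subscript are zero.

To prove (\ref{kappa}), note that its right side counts the monomials in (\ref{exp}) that are not square integrable. These have noninteger $\nu<0$ and $-\nu-n-1+2j<-1$. The form is positive on the subspace where their coefficients vanish, which gives the upper bound. For the lower bound, let $U$ be the span of these monomials, each cut off outside a neighborhood of its tip. Let $\beta_\delta=\beta(x/\delta)$, where $\beta$ decreases smoothly from $1$ on $[0,1]$ to $0$ on $[2,\infty)$. For $0\ne v\in U$,
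\[
[\beta_\delta v,\beta_\delta v]=[v,v]-\int(1-\beta_\delta^2)|v|^2dS
\]
decreases to $-\infty$ as $\delta\to0$. By compactness of the unit sphere of $U$, the form is negative definite on $\beta_\delta U$ for small $\delta$.

\paragraph{Zero modes.}
By (\ref{D}), the solutions of $D_kh=0$ and $D_k^\dagger g=0$ are $h=e^{-\Omega_k}F$ and $g=e^{\Omega_{k+1}}\bar F$, with $F$ holomorphic on $\Sigma$. In the local holomorphic coordinate $x^{1/\alpha_i}e^{i\varphi}$, their Laurent series read
\begin{equation}
h=\sum_\ell h_{i\ell}\,\frac{x^{\nu+k}e^{i\ell\varphi}}{(1+x^2)^{s+k}},\qquad
g=\sum_\ell g_{i\ell}\,\frac{(1+x^2)^{s+k+1}e^{i\ell\varphi}}{x^{\nu+k+1}}. \label{laurent}
\end{equation}

Fix an integer $J$ and compare orders of growth. The function $h$ has no modes $\ell<J$ exactly when $F=O(|\zeta-\zeta_i|^{k+J})$ at each $\zeta_i$ and $F=O(|\zeta|^{Q+k-J})$ at infinity. For $g$ to have no modes $\ell\ge J$, the corresponding exponents are $-k-J$ and $J-Q-k-2$. With $Z=\prod_{i<N}(\zeta-\zeta_i)$ and $P$ a polynomial, Liouville's theorem gives
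\begin{align}
\text{no modes }\ell<J:&\qquad h=e^{-\Omega_k}Z^{k+J}P,&&\deg P<d_k-NJ, \label{h}\\
\text{no modes }\ell\ge J:&\qquad g=e^{\Omega_{k+1}}\overline{Z^{-k-J}P},&&\deg P<NJ-d_k. \label{g}
\end{align}

Let $\mathcal K_k$ be the kernel of $D_k$ in $\mathcal F_k$, and $\mathcal B_k$ the kernel of $D_k^\dagger$ in $\mathcal F_{k+1}$. By (\ref{types}), $\mathcal K_k$ consists of the $h$ whose modes are all of type $+$ at step $k$. Likewise $\mathcal B_k$ consists of the $g$ whose modes are all of type $-$ at step $k$. Type $-$ requires $\ell<0$, so (\ref{g}) with $J=0$ gives
\begin{equation}
\dim\mathcal B_k\le\max(0,-d_k). \label{dimB}
\end{equation}

Let $\mathsf B_k$ be the matrix of $[\,\cdot\,,\cdot\,]$ in any basis of $\mathcal B_k$. Denote by $a_k$ the number of its eigenvalues that are $\le0$, and by $b_k$ the number that are $\ge0$. We have $a_0=0$ because $\mathcal F_1\subset L^2$. If $e_k=0$, the matrix is
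\begin{equation}
(\mathsf B_k)_{jj'}=\mathrm{f.p.}\int\zeta^j\bar\zeta^{j'}\,|Z|^{-2k}e^{2\Omega_k}\,d^2\zeta,\qquad0\le j,j'<-d_k. \label{B}
\end{equation}
If $e_k>0$, one first imposes on $P$ the linear conditions $g_{i\ell}=0$ for $\nu_{i\ell}\in\{-1,\dots,-k\}$.

\paragraph{The range of $D_k$.}
We now prove
\begin{equation}
\dim\mathcal K_k-\dim\mathcal B_k=d_k+e_k,\qquad D_k\mathcal F_k=\mathcal B_k^\perp, \label{fred}
\end{equation}
where $\perp$ refers to $[\,\cdot\,,\cdot\,]$.

Take $J$ large. Let $V=\mathbb C^{2NJ}$ be the space of coefficients with $-J\le\ell<J$, with the positive product $(g,h)=\sum\alpha_i\bar g_{i\ell}h_{i\ell}$. It splits by type as $V_+\oplus V_-$, and $\dim V_+=NJ+e_k$. By (\ref{h}) and (\ref{g}), the solutions $h$ without modes $\ell<-J$ embed in $V$ as a subspace $X$ of dimension $NJ+d_k$. The solutions $g$ without modes $\ell\ge J$ embed as a subspace $Y$ of dimension $NJ-d_k$.

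Suppose that a smooth function $v$ has asymptotic expansions of the same form as $h$ in (\ref{laurent}), with $\ell\ge-J$. Integration by parts, with $\sin\theta=2x/(1+x^2)$, gives
\begin{equation}
\int_\Sigma\bar g\,D_kv\,dS=-4\pi\,(g,v),\qquad g\in Y. \label{green}
\end{equation}
Taking $v\in X$ and counting dimensions shows that $Y$ is the orthogonal complement of $X$ in $V$. Thus $\mathcal K_k=X\cap V_+$, while $\mathcal B_k=Y\cap V_-$ is the orthogonal complement of $X+V_+$. The difference of their dimensions is $\dim X+\dim V_+-\dim V=d_k+e_k$.

The inclusion $D_k\mathcal F_k\subset\mathcal B_k^\perp$ follows from (\ref{adj}). Conversely, let $f\in\mathcal B_k^\perp$. Since $D_k$ is onto at the level of formal series, Borel's lemma lets us subtract an element of $D_k\mathcal F_k$ so that $f$ vanishes to infinite order at the tips. The Cauchy transform then gives a solution of $2\partial_{\bar\zeta}F=e^{u+\Omega_k}f$ that is smooth on the whole Riemann sphere and has holomorphic Taylor series at the tips. So $v=e^{-\Omega_k}F$ solves $D_kv=f$, and (\ref{green}) applies to it. Because $f\perp\mathcal B_k$, the coefficient vector of $v$ lies in $X+V_+$. After subtracting a solution in $X$, only modes of type $+$ remain, and $v\in\mathcal F_k$. This proves (\ref{fred}).

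\paragraph{Degeneracy of the levels.}
Let $m_n\ge0$ be the multiplicity of $\lambda_n$ as an eigenvalue of $T_0$. By (\ref{ladder}), $D_{n-1}\cdots D_0$ maps the eigenspace bijectively onto
\[
\{h\in\mathcal F_n:\ D_n^\dagger D_nh=0\}.
\]
The inverse is $D_0^\dagger\cdots D_{n-1}^\dagger$ divided by $\prod_{k<n}(\lambda_n-\lambda_k)$. On this space $D_n$ has kernel $\mathcal K_n$. By (\ref{fred}) its image is $\mathcal B_n\cap\mathcal B_n^\perp=\ker\mathsf B_n$. Since $a_n+b_n=\dim\mathcal B_n+\dim\ker\mathsf B_n$,
\begin{equation}
m_n=\dim\mathcal K_n+\dim\ker\mathsf B_n=d_n+e_n+a_n+b_n. \label{mult}
\end{equation}

\paragraph{States between the levels.}
Let $G_n$ be the number of eigenvalues of $T_0$ in the open interval $(\lambda_{n-1},\lambda_n)$, counted with multiplicity, and put $G_0=0$. For $\mathbf D=D_n\cdots D_0$ and $\psi\in\mathcal F_0$, Eqs.~(\ref{ladder}) and (\ref{adj}) give
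\begin{equation}
[\mathbf D\psi,\mathbf D\psi]=\Big\langle\psi,\prod_{k=0}^n(T_0-\lambda_k)\psi\Big\rangle_{L^2}.
\end{equation}
The polynomial $\prod_k(\lambda-\lambda_k)$ is negative on alternate gaps, and $\mathcal F_0$ contains all the eigenfunctions. By the spectral theorem, the negative index of $\mathbf D\mathcal F_0$ is therefore $G_n+G_{n-2}+\cdots$.

We compute the same index a second way. Define $S_0=0$ and $S_{k+1}=\mathcal B_k+D_kS_k$, so that
\begin{equation}
S_{n+1}=\mathcal B_n\oplus D_n\mathcal B_{n-1}\oplus\cdots\oplus D_n\cdots D_1\mathcal B_0 .
\end{equation}
On the summand coming from $\mathcal B_k$, the operator $T_{n+1}$ equals $\lambda_k$. The sum is therefore direct, and it is orthogonal by (\ref{adj}). By (\ref{ladder}), this summand is a copy of $\mathcal B_k$ with the form multiplied by $\prod_{j=k+1}^n(\lambda_k-\lambda_j)$, whose sign is $(-1)^{n-k}$. Hence the form on $S_{n+1}$ has exactly
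\[
w=a_n+b_{n-1}+a_{n-2}+b_{n-3}+\cdots
\]
nonpositive eigenvalues.

Next, $\mathbf D\mathcal F_0=S_{n+1}^\perp$. By induction it suffices to show $D_k(S_k^\perp)=S_{k+1}^\perp$. By (\ref{fred}), a function orthogonal to $\mathcal B_k$ has the form $D_kv$. For $v'\in S_k$ we have $[D_kv',D_kv]=[(T_k-\lambda_k)v',v]$, and $T_k-\lambda_k$ is invertible on $S_k$. So $D_kv\perp D_kS_k$ if and only if $v\perp S_k$, as required.

Finally, $S_{n+1}^\perp$ has negative index $\kappa_{n+1}-w$. To see this, let $S^0=S_{n+1}\cap S_{n+1}^\perp$. Using nondegeneracy, adjoin to $S_{n+1}$ vectors dual to a basis of $S^0$. Each resulting pair contributes one negative direction, so the enlarged space $S'$ is nondegenerate with negative index $w$. Then $\mathcal F_{n+1}=S'\oplus S'^\perp$ and $S_{n+1}^\perp=S^0\oplus S'^\perp$, and $S^0$ does not contribute to the index.

Equating the two values and using (\ref{kappa}), we find
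\begin{equation}
G_n+G_{n-2}+\cdots=(r_n-a_n-b_{n-1})+(r_{n-2}-a_{n-2}-b_{n-3})+\cdots .
\end{equation}
Subtracting the same identity for $n-2$ isolates $G_n$.

\paragraph{The energy spectrum.}
Together with (\ref{spinor}) and (\ref{mult}), this proves the main result.

\medskip\noindent{\bf Theorem.} {\it In any space-time (\ref{multi}), with any charge $q\ge0$ and any string fluxes, let
\begin{equation}
E_n=\pm\sqrt{M^2+k_z^2+4\xi\Lambda+(2n+1)\,q\sqrt\Lambda+2\Lambda\,n(n+1)},\qquad n=0,1,2,\dots \label{En}
\end{equation}
No state has $|E|<|E_0|$. The number $m_n$ of states of energy $E_n$, and for $n\ge1$ the number $G_n$ of states strictly between $E_{n-1}$ and $E_n$, are
\begin{equation}
\boxed{\,m_n=Q+1-n(N-2)+e_n+a_n+b_n,\qquad G_n=r_n-a_n-b_{n-1}.\,} \label{main}
\end{equation}
If $n(N-2)\le Q+1$, then, wherever the strings are placed,
\begin{equation}
m_n=Q+1-n(N-2)+e_n,\qquad G_n=\sum_{i=1}^N\lfloor n\alpha_i+\gamma_i\rfloor-e_n. \label{stable}
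\end{equation}}

Equation (\ref{stable}) follows from (\ref{er}) and (\ref{dimB}), since $d_{n-1}\ge d_n\ge0$. In this range the eigenspace is $D_0^\dagger\cdots D_{n-1}^\dagger\mathcal K_n$. For generic angles and fluxes $e_n=0$, and (\ref{D}) and (\ref{h}) give all its wave functions by the Rodrigues formula
\begin{equation}
\psi=e^{\Omega}\left(e^{-2u}\partial_\zeta\right)^n\left[e^{2nu-2\Omega}\,Z(\zeta)^nP(\zeta)\right],\qquad\deg P\le Q-n(N-2). \label{rod}
\end{equation}
If $e_n>0$, one replaces $Z^nP$ by the rational functions $e^{\Omega_n}h$, $h\in\mathcal K_n$.

Summing (\ref{main}) gives, for every $n$, the number of states with $|E|\le|E_n|$:
\begin{equation}
\mathcal N_n=\sum_{k=0}^n\Big(d_k+\sum_{i=1}^N\lfloor k\alpha_i+\gamma_i\rfloor\Big)+b_n,\qquad0\le b_n\le\max(0,-d_n). \label{total}
\end{equation}

\paragraph{Two antipodal strings.}
For the metric (\ref{BM}), the coordinates (\ref{local}) are global. Put $\nu=(\ell+\gamma_1)/(\sigma\sqrt{2\Lambda})$ and $\nu'=2s-\nu$. Then
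\[
W_0^2=\frac{\nu^2}{4\sin^2(\theta/2)}+\frac{\nu'^2}{4\cos^2(\theta/2)}-s^2,
\]
so the radial equation is of Jacobi type, as for monopole harmonics \cite{WuYang}. Its finite-energy solutions are
\begin{equation}
v=\sin^{|\nu|}\tfrac\theta2\,\cos^{|\nu'|}\tfrac\theta2\;P_{n_r}^{(|\nu|,|\nu'|)}(\cos\theta),\qquad\lambda=j(j+1)-s^2,\qquad j=n_r+\tfrac12(|\nu|+|\nu'|), \label{jacobi}
\end{equation}
with $n_r=0,1,\dots$. The Jacobi polynomials are complete, so the entire spectrum is
\begin{equation}
E=\pm\sqrt{M^2+k_z^2+4\xi\Lambda+2\Lambda\,j(j+1)-q^2/2}. \label{two}
\end{equation}
The $Q+1$ modes with $\nu,\nu'\ge0$ have $j-s=n_r$. Every other mode has $j-s=n_r+|\min(\nu,\nu')|$. Counting these values reproduces (\ref{stable}) independently.

\paragraph{Position of the intermediate states.}
Return to general $N$. Fix $d\Sigma^2$, the $\gamma_i$ and $n$, and let $Q\to\infty$, so that $s\to\infty$. We claim that the eigenvalues in the $n$th gap are
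\begin{equation}
\lambda=(2y+1)s+y(y+1)+O(e^{-cs}),\qquad y=n-1+\{|\nu_{i\ell}|\}, \label{strong}
\end{equation}
with one eigenvalue for each noninteger $\nu_{i\ell}\in(-n,0)$. Here $c>0$, and the braces denote the fractional part.

For each such mode take (\ref{jacobi}) with $\nu=\nu_{i\ell}$, $\nu'=2s-\nu$ and $n_r=n-1-\lfloor|\nu|\rfloor$. This solves the eigenvalue equation near $p_i$, with $j=s+y$. Multiply it by a fixed radial cutoff equal to $1$ for $\theta\le\theta_0$. For $\theta\ge\theta_0$, the function and its derivative are $O(s^C\cos^{2s}(\theta_0/2))$, while the Jacobi norm is bounded below by a power of $s$. The normalized trial functions therefore solve the equation with an error $O(e^{-cs})$ in $L^2$.

The trial functions are mutually orthogonal, and so are their errors, because they have disjoint supports or different $\ell$. By the spectral theorem, a value of $y$ that occurs $p$ times gives at least $p$ eigenvalues satisfying (\ref{strong}). Distinct values are separated from each other and from the ends of the gap by distances of order $s$. We have thus found $r_n$ eigenvalues in the gap, and by (\ref{stable}) there are no others.

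\medskip
These formulas have the following consequences.
\begin{itemize}
\item For $q=\gamma_i=\xi=0$, Eq.~(\ref{two}) is the spectrum of \cite{CNC}. The levels of \cite{BBA} are the neutral $\ell=0$ series. The curvature term printed there as $4\xi/\Lambda$ should be $4\xi\Lambda$, since $R=4\Lambda$.

\item Take four strings without flux and with a common irrational $\alpha\in(\frac12,1)$. For $2n\le Q+1$, the $n$th level contains $Q+1-2n$ states and the gap below it contains $4\lfloor n\alpha\rfloor$. Moving the strings changes neither number.

\item For a neutral particle, $s=\gamma_i=Q=0$. If $N\ge3$, $n\ge1$ and $e_n=0$, then $m_n=\dim\ker\mathsf B_n$. So the level $2\Lambda n(n+1)$ of \cite{BBA} survives the addition of strings exactly when the matrix (\ref{B}), of order $n(N-2)-1$, is singular.

\item For a neutral particle and $N\ge3$ strings of positive tension ($\alpha_i<1$), we have $\lfloor k\alpha_i\rfloor\le k-1$ for $k\ge1$. Equation (\ref{total}) then gives $\mathcal N_n\le n^2$ for $n\ge1$. The bound of \cite{LWX}, which covers a wider class of surfaces, is $(n+1)^2$.

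\item As a check without axial symmetry, take a neutral particle and three strings with $\alpha_i=\frac12$. Then $r_n=0$ and $e_n=3\lfloor n/2\rfloor$, and (\ref{g}) with $J=-\lfloor n/2\rfloor$ gives $\mathcal B_n=0$. Hence $G_n=0$ and $m_n=\frac14[2n+1+3(-1)^n]$. This surface is the quotient of the round sphere by the half-turns about three perpendicular axes, and $m_n$ is indeed the number of invariant spherical harmonics of degree $n$.

\item The range of (\ref{stable}) cannot be enlarged in general. A rational map of degree three with simple ramification pulls the round metric back to one with $N=4$ and $\alpha_i=2$, so that $d_1=-1$ for a neutral particle. The eigenvalue $2$ generically has multiplicity $3$, but it has multiplicity $5$ when the four points are equianharmonic \cite{MR}.
\end{itemize}

\section{Conclusion}

We have extended the spin-0 spectrum of the Bonnor-Melvin-$\Lambda$ universe to charged particles and to any number of flux-carrying strings. For every $n$, Eq.~(\ref{main}) gives the number of particle and antiparticle states at the level (\ref{En}) and in the gap below it. When $n(N-2)\le Q+1$, these numbers depend only on the angles and fluxes, and the wave functions of the level are explicit. Beyond that range, the positions of the strings enter the count only through the inertia of finite matrices.

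For $N\ge3$ we have counted the intermediate states and located them in a strong field, but we have no closed formula for their individual energies. We have also kept to the Friedrichs boundary condition. Other self-adjoint extensions, which would model contact interactions with the string cores, remain to be studied.

\section*{Funding Statement}
There is no funding to declare.

\section*{Data Availability Statement}
The work is analytical and uses no data or numerical computation.

\end{document}
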